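\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,times}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\begin{center}
{\Large \bf SPACE-TIME EVOLUTION OF ELECTRON CASCADES IN DIAMOND BEYOND THE INDEPENDENT-ELECTRON APPROXIMATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract:}
{\footnotesize
Secondary electron cascades in solids are usually calculated without the Coulomb forces between the liberated carriers, on the grounds that the Debye length $\lambda_D$ exceeds the radius $R$ of the cloud. Here all these forces are kept, in a classical model with no mean-field approximation, and their effect is bounded analytically. For mobile holes and a constant momentum relaxation time, the mean-square spreading of the cloud is at least half of that of independent carriers with the same energy. This holds at all times, impact energies and densities, together with an explicit upper bound. For a $250$ eV cascade in diamond without lattice losses, the ratio of the root-mean-square spreadings lies between about $0.7$ and $1.1$. During the expansion of a cloud of $n$ carriers, the relative deficit is at most about $\frac12\sqrt{\ln n}\,R/\lambda_D$. This turns the Debye criterion into a non-perturbative error bound. For arbitrary cross sections, the Coulomb field of mobile carriers cannot push the long-time temperature below the value given by the usual energy balance. For arbitrary cross sections and weak coupling, we obtain the leading correction to the energy of each carrier, with an error that is uniform in time. If the holes are frozen, the correction survives after $\lambda_D/R$ has become arbitrarily large.
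}
\vspace{6mm}

This paper concerns the electrostatic interaction between the electrons and holes that an energetic electron releases in an insulator. Diamond serves as the example, but the derivations do not depend on the material.

Ziaja, Sz\"oke, van der Spoel and Hajdu \cite{zssh} followed the cascade of a $250$ eV electron in diamond by Monte-Carlo (MC) simulation. They found $5$-$13$ secondary electrons and an average range of $110$-$130$ \AA\ at $90$ fs. Their holes were frozen and their electrons did not interact. In support of this they noted that the Debye length of the simulated cloud was larger than its radius. That argument gives no estimate of the error, and it says nothing about denser clouds.

Later calculations added keV primaries \cite{photo}, and ionization by holes and coupling to the lattice \cite{unified}. A study of water and ice named electrostatic interactions as a possible but difficult extension \cite{water}. The code XCASCADE-3D \cite{xc1,xc2} covers many materials, and it also rests on independent electrons and independent cascades. Pair forces have been included numerically for thermal carriers in silicon detectors \cite{nab}. We know of no proven bound on the error of the independent-electron approximation for a cascade.

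Our aim is to supply such bounds, and several known tools are used. Virial identities with friction were studied for Brownian particles by Chavanis and Sire \cite{chav}. The lower bound on the electrostatic energy is Onsager's argument \cite{ons}. Convex multipliers adapted to clusters come from scattering theory \cite{graf}, and the correctors used at weak coupling follow Ref.~\cite{psv}. The main new step is Lemma 2. It builds a multiplier from the ``sum-of-norms'' clustering problem of statistics \cite{son}, and controls any number of charges of both signs with explicit constants.

We begin with the model and with two inequalities that hold along every trajectory. We then derive the radius, its dependence on the Debye length, the temperature and the weak-coupling corrections, and insert the parameters of diamond. No simulations were performed.

\subsection*{The model:}

Electrons and holes are classical carriers in parabolic bands. Carrier $i$ has charge $q_i=\pm1$, mass $m_i$, position $x_i$, momentum $p_i=m_iv_i$ and kinetic energy $K_i$. There are $n$ carriers, of total mass $M$ and total kinetic energy $K$. We write $x_{ij}=x_i-x_j$ and $r_{ij}=|x_{ij}|$. Brackets $\av{\cdot}$ denote the average over cascades.

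Like charges repel with energy $g/r$, where $g=e^2/4\pi\epsilon_0\epsilon$. A classical electron-hole attraction needs a finite depth $B$. We take it to be $-V(r)$, with
\begin{equation}
V(r)=\frac{g}{a+\sqrt{r^2+a^2}},\qquad B=V(0)=\frac{g}{2a}<E_G .
\label{V}
\end{equation}
Here $a$ is an atomic length and $E_G$ is the band gap. Let $U$ be the sum of all pair energies and $F_i=-\nabla_iU=\sum_jF_{ij}$. We define
\[
W=\sum_i x_i\cdot F_i,\qquad Q=\sum_i x_i\cdot p_i .
\]

Between collisions the carriers obey Newton's equations. All collision rates are bounded. An elastic collision turns one momentum and keeps its length. Its rate $w$ depends on the energy, the scattering angle and possibly the positions. We write $\cC\phi$ for the mean rate at which elastic collisions change a quantity $\phi$.

An inelastic collision creates a pair within a bounded distance, or gives at least a fixed quantum of energy to the lattice, or both. Its cross section is otherwise arbitrary and may depend on the whole configuration. We require only the energy balance of Ref.~\cite{zssh}, with the Coulomb energy included:
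\begin{equation}
H\equiv K+U=E-N_{ion}E_G-E_{loss}.
\label{bal}
\end{equation}
Thus energy transfer to the lattice may be allowed or forbidden, and holes may ionize. There is no recombination.

At $t=0$ there are $n_0$ primary electrons of total energy $E$, so that $n=n_0+2N_{ion}$. The initial positions and energy are bounded, and $\av{Q(0)}=0$. Overlapping cascades correspond to $n_0>1$. The holes are mobile, except in Theorem 4. Two further conditions are used only where they are named.

{\bf Condition D} (Drude relaxation): Every carrier loses momentum, through all its collisions together, at the mean rate $p_i/\tau$, with one constant $\tau$. New carriers have zero mean momentum, given their positions.

{\bf Condition S} (smoothness): The initial state has a probability density in phase space, and inelastic collisions map densities to densities. An arbitrarily small random spread of the primaries and of the collision products suffices.

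\subsection*{Electron trajectories:}

The first inequality compares the virial $W$ with the energy $U$.

\medskip\noindent
{\bf Lemma 1.} {\it In every configuration,}
\begin{equation}
-\tfrac12nB\le U\le W\le 2U+nB .
\label{L1}
\end{equation}

\noindent{\it Proof.}
Since $r^2V=g(\sqrt{r^2+a^2}-a)$, we have
\[
\psi\equiv 2V+rV'=\frac{g}{\sqrt{r^2+a^2}},\qquad V(r)=\int_0^1u\,\psi(ur)\,du .
\]
The function $\psi$ is a positive mixture of Gaussians. Hence $\psi$ and $V$ are positive definite, and both are at most $g/r$. For any function $\chi$ with these two properties, the sums over like and unlike pairs obey
\[
\sum_{\rm like}\frac{g}{r_{ij}}-\sum_{\rm unlike}\chi(r_{ij})\ge\sum_{i<j}q_iq_j\chi(r_{ij})\ge-\frac n2\chi(0).
\]
The choice $\chi=V$ gives the first inequality. Next,
\[
W=\sum_{\rm like}\frac gr+\sum_{\rm unlike}rV' .
\]
Therefore $W-U=\sum_{\rm unlike}(rV)'\ge0$, because $rV$ is increasing. Finally, $2U-W=\sum_{\rm like}g/r-\sum_{\rm unlike}\psi$, and $\psi(0)=2B$. $\Box$
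\medskip

By (\ref{bal}), (\ref{L1}) and $B<E_G$, the number of inelastic collisions is bounded. So are $n$, the momenta and the forces, and the motion is defined for all times.

The virial involves the positions $x_i$, which grow without limit. We now replace them by bounded vectors $\xi_i$ at a small cost. For $L>0$ let
\begin{equation}
G(x_1,\dots,x_n)=\min_{z_1,\dots,z_n}\Big[\frac12\sum_im_i|x_i-z_i|^2+L\sum_{i<j}m_im_j|z_i-z_j|\Big].
\label{G}
\end{equation}
From now on $z_i$ denotes the unique minimizer, and $\xi_i=x_i-z_i$. Carriers in a tight group share one point $z$. The function $G$ is the Moreau envelope of a convex function. It is therefore convex and differentiable, and its gradient $\nabla_iG=m_i\xi_i$ is Lipschitz continuous \cite{moreau}. Put
\[
\phi=\sum_ip_i\cdot\xi_i,\qquad A=\frac{2}{3\sqrt3}\,\frac{g\,n\ln n}{m_{min}},
\]
where $m_{min}$ is the smaller of the two carrier masses.

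\medskip\noindent
{\bf Lemma 2.} {\it We have $|\xi_i|\le LM$. Between collisions $dG/dt=\phi$, the function $\phi$ is Lipschitz in time, and almost everywhere}
\begin{equation}
\frac{d\phi}{dt}\ \ge\ \sum_iF_i\cdot\xi_i\ \ge\ W-\frac AL .
\label{L2}
\end{equation}

\noindent{\it Proof.}
(i) The formula for the gradient gives $dG/dt=\phi$. Over a short time $h$,
\[
\delta\phi=\sum_i\delta p_i\cdot\xi_i+\frac1h\sum_i m_i\,\delta x_i\cdot\delta\xi_i+O(h^2).
\]
The second sum is non-negative because $G$ is convex. This gives the first inequality in (\ref{L2}).

(ii) The condition for the minimum in (\ref{G}) is
\[
\xi_i=L\sum_km_ke_{ik}.
\]
Here $e_{ik}=-e_{ki}$ is a subgradient of $|z|$ at $z_{ik}=z_i-z_k$, that is, $|e_{ik}|\le1$ and $e_{ik}\cdot z_{ik}=|z_{ik}|$. Hence $|\xi_i|\le LM$. Subgradients are monotone, so
\begin{equation}
z_{ij}\cdot(e_{ik}-e_{jk})\ge0\quad\mbox{for all }k,\qquad\mbox{and hence}\quad z_{ij}\cdot\xi_{ij}\ge0,
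\label{mono}
\end{equation}
where $\xi_{ij}=\xi_i-\xi_j$.

(iii) Let $P$ be a set of carriers with total mass $M_P$, and put $\zeta_i=\sum_{k\in P}m_ke_{ik}$. Antisymmetry gives $\sum_{i\in P}m_i\zeta_i=0$. Dropping the terms with $k\notin P$ by (\ref{mono}), we find
\begin{align*}
\sum_{i<j\in P}m_im_j\,z_{ij}\cdot\xi_{ij}
&\ge L\sum_{i<j\in P}m_im_j\,z_{ij}\cdot(\zeta_i-\zeta_j)\\
&=LM_P\sum_{i\in P}m_iz_i\cdot\zeta_i
=LM_P\sum_{i<j\in P}m_im_j|z_{ij}| .
\end{align*}
So either all $z_i$ with $i\in P$ coincide, or some pair in $P$ has $|\xi_{ij}|\ge LM_P$. This step is a variant of the cluster recovery condition of Ref.~\cite{panahi}.

(iv) Fix $i$ and order the other carriers by increasing $|\xi_{ij}|$. Let $j$ be the $k$-th of them, and suppose $z_j\ne z_i$. Apply (iii) to the set formed by $i$ and the first $k$ carriers. Its vectors $\xi$ differ by at most $2|\xi_{ij}|$, so $2|\xi_{ij}|\ge L\,m_{min}(k+1)$. We sum over $k$ and $i$, and divide by two since each pair occurs twice:
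\begin{equation}
\sum_{i<j,\ z_i\ne z_j}\frac1{|\xi_{ij}|}\le\frac{n}{L\,m_{min}}\sum_{k=1}^{n-1}\frac1{k+1}\le\frac{n\ln n}{L\,m_{min}} .
\label{count}
\end{equation}

(v) We have $W-\sum_iF_i\cdot\xi_i=\sum_{i<j}F_{ij}\cdot z_{ij}$, and only pairs with $z_i\ne z_j$ contribute. From $x_{ij}=z_{ij}+\xi_{ij}$ and (\ref{mono}),
\[
0\le x_{ij}\cdot z_{ij}\le r_{ij}^2-|\xi_{ij}|^2 .
\]
An attractive pair thus contributes a non-positive amount. A repulsive pair contributes at most
\[
g\,\max_{r>0}\frac{r^2-|\xi_{ij}|^2}{r^3}=\frac{2}{3\sqrt3}\,\frac{g}{|\xi_{ij}|}.
\]
With (\ref{count}) this gives the second inequality in (\ref{L2}). $\Box$

\subsection*{Results}

{\bf Spatio-temporal evolution.} Let $b_i$ be the point where carrier $i$ appeared. We measure the spreading by the excess of the moment of inertia of the cloud over that of the ionization sites,
\[
I(t)=\sum_im_i\big(|x_i|^2-|b_i|^2\big).
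\]
For a function $f(t)$ define
\[
\cT f(t)=\tau\int_0^t\big(1-e^{-(t-s)/\tau}\big)f(s)\,ds .
\]
This is the solution of $y''+y'/\tau=f$ with $y(0)=y'(0)=0$. Its kernel is non-negative.

\medskip\noindent
{\bf Theorem 1.} {\it Assume Condition D, and let $I_0=4\,\cT\av{E-N_{ion}E_G-E_{loss}}$. Without Coulomb forces $\av I=I_0$. With them, for all $t$, $E$ and $n_0$,}
\begin{equation}
\tfrac12I_0(t)\le\av{I(t)}\le I_0(t)+2B\,\cT\av n(t).
\label{T1}
\end{equation}

\noindent{\it Proof.}
The quantity $I$ is continuous at collisions, including ionizations, and $dI/dt=2Q$. Between collisions $dQ/dt=2K+W$. Collisions change $Q$ at the mean rate $-Q/\tau$. Hence
\begin{equation}
\av I=2\,\cT\av{2K+W}.
\label{vir}
\end{equation}
Without forces $2K+W=2H$. With forces, Lemma 1 gives
\[
H\le H+K\le2K+W\le2H+nB .\qquad\Box
\]

The Debye length does not enter (\ref{T1}), so the bound also covers overlapping cascades that form a plasma. Note that $I_0$ is evaluated with the ionization curve and the lattice losses of the cascade under study.

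\medskip
{\bf Electron density and the Debye length.} We next consider the expansion stage, in which inelastic collisions are switched off, as in the late stage of Ref.~\cite{zssh}. The clock is restarted with $n\ge2$ carriers. Their positions and speeds are arbitrary and their directions are isotropic. Now $H>0$ denotes the conserved mean energy. Put
\[
R^2(t)=\frac1M\Big\langle\sum_im_i|x_i|^2\Big\rangle,\qquad S^2(t)=R^2(t)-R^2(0).
\]
For independent carriers with the same energy, $S^2$ equals
\[
S_0^2=\frac{4H\Theta}{M},\qquad\Theta=\cT1=\tau t-\tau^2(1-e^{-t/\tau}).
\]
The density $3n/4\pi R^3$ and the temperature $kT=2H/3n$ define the Debye length,
\begin{equation}
\lambda_D^2=\frac{kT\,R^3}{3gn}=\frac{2HR^3}{9gn^2}.
\label{deb}
\end{equation}

\medskip\noindent
{\bf Theorem 2.} {\it Assume Condition D, and let $\mu=M/(n\,m_{min})$. At every time $t>0$ of the expansion stage,}
\begin{equation}
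1-\min\{\tfrac12,\eta\}\le\frac{S^2}{S_0^2}\le1+\frac{nB}{2H},\qquad
\eta=\frac12\sqrt{\mu\ln n}\;\frac{R}{S_0}\,\frac{R}{\lambda_D}.
\label{T2}
\end{equation}
{\it The time-averaged kinetic energy obeys $\cT\av K/\Theta\ge(1-2\eta)H$.}

\medskip\noindent{\it Proof.}
The upper bound and the bound $\frac12$ follow from (\ref{vir}) as before. The vectors $\xi_i$ depend on the positions only, so $\cC\phi=-\phi/\tau$ and $\av{\phi(0)}=0$. Lemma 2 then gives
\[
\av G''+\av G'/\tau\ge\av W-A/L .
\]
We integrate and use $G\ge0$ at $t=0$:
\[
\cT\av W\le\frac{A\Theta}{L}+\av{G(t)} .
\]
The trial choice $z_i=x_i$ in (\ref{G}) shows that $G\le L\sum_{i<j}m_im_jr_{ij}$. Also $\sum_{i<j}m_im_j\le M^2/2$ and $\sum_{i<j}m_im_jr_{ij}^2\le M\sum_im_i|x_i|^2$. The Cauchy-Schwarz inequality therefore gives $\av G\le LM^2R/\sqrt2$. We choose the best $L$ for the given $t$, and then insert $\Theta=MS_0^2/4H$ and (\ref{deb}):
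\begin{align*}
\frac{\cT\av W}{2H\Theta}&\le\Big(\frac{AM^2R}{\sqrt2\,H^2\Theta}\Big)^{1/2}
=\Big(\frac{2\sqrt2\,AMR}{HS_0^2}\Big)^{1/2}\\
&=\Big(\frac{8\sqrt2}{27\sqrt3}\,\mu\ln n\Big)^{1/2}\frac{R^2}{S_0\lambda_D}\le\eta .
\end{align*}
The last step holds because $8\sqrt2/(27\sqrt3)=0.2419\ldots<1/4$. Since $U\le W$,
\begin{equation}
K\ge H-W,\qquad 2K+W\ge2H-W .
\label{KW}
\end{equation}
Both claims now follow from (\ref{vir}) and (\ref{KW}). $\Box$
\medskip

The error $\eta$ is proportional to $\sqrt R/S_0$, and the upper bound in (\ref{T2}) limits $R$. So $\eta$ can be bounded from the initial data alone, and it decays as $t^{-1/4}$. When the masses are similar and the cloud has outgrown its initial size, $\eta\approx\frac12\sqrt{\ln n}\,R/\lambda_D$.

\medskip
{\bf Temperature and number of ionizations.} We return to the whole cascade and drop Condition D. A bar denotes the time average, $\overline K=t^{-1}\int_0^t\av K\,ds$. The subscript $\infty$ denotes a final mean value.

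\medskip\noindent
{\bf Theorem 3.} {\it Assume Condition S. For arbitrary cross sections and any $E$ and $n_0$, as $t\to\infty$,}
\begin{equation}
H_\infty\le\liminf\overline K\le\limsup\overline K\le H_\infty+\tfrac12n_\infty B .
\label{T3}
\end{equation}
{\it If every carrier above an energy $E_{th}$ collides inelastically at a rate of at least $\gamma>0$, then}
\begin{equation}
N_{ion,\infty}\ge\frac{\av E-E_{loss,\infty}-n_0E_{th}}{E_G+2E_{th}} .
\label{yield}
\end{equation}
{\it If Condition D holds, then $\liminf\av I/t\ge4\tau H_\infty=\lim I_0/t$.}

\medskip\noindent{\it Proof.}
Fix $L$, so that $\phi$ is bounded. We first show that $\overline{\cC\phi}\to0$.

Let $\varepsilon>0$. The number of inelastic collisions is finite, so there is a time $t_0$ after which one occurs with probability less than $\varepsilon$. By Condition S the state at $t_0$ has a density on the union of the phase spaces with different $n$. We replace it by a bounded density that differs from it by less than $\varepsilon$ in $L^1$ and has no larger support. We also switch off inelastic collisions after $t_0$. These steps change $\av{\cC\phi}$ by $O(\varepsilon)$ at all later times.

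For the modified density $\rho$, Liouville's theorem and the symmetry of $w$ give Boltzmann's $H$-theorem,
\[
-\frac{d}{dt}\int\rho\ln\rho=\cD\equiv\frac12\int w\,(\rho-\rho')(\ln\rho-\ln\rho').
\]
A prime marks the state after a collision, and the integral includes the sum over carriers and over outgoing directions. The speeds are bounded, so the volume of the support of $\rho$ grows at most as a power of $t$. The entropy is at most the logarithm of this volume. Hence $\int^t\cD\,ds=O(\ln t)$.

Let $\nu$ bound the total elastic rate. We use the Cauchy-Schwarz inequality and $(\rho-\rho')(\ln\rho-\ln\rho')\ge2(\rho-\rho')^2/(\rho+\rho')$ to get
\[
|\av{\cC\phi}|=\frac12\Big|\int w\,(\rho-\rho')(\phi-\phi')\Big|\le\sup|\phi|\,\sqrt{2\nu\cD}.
\]
The time average of the right side tends to zero. Since $\varepsilon$ was arbitrary, $\overline{\cC\phi}\to0$ for the original process.

Now average (\ref{L2}) over cascades and time. The end values of $\phi$ and its jumps at inelastic collisions contribute $O(1/t)$, and its elastic jumps contribute $\overline{\cC\phi}$. Thus $\limsup\overline W\le\max A/L$. Letting $L\to\infty$,
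\[
\limsup\overline W\le0 .
\]
With (\ref{KW}) and (\ref{L1}) this proves (\ref{T3}). With (\ref{KW}) and (\ref{vir}) it proves the last statement.

Finally, the mean total time that carriers spend above $E_{th}$ is at most $1/\gamma$ times the mean number of inelastic collisions, which is finite. So $\limsup\overline K\le n_\infty E_{th}$. By (\ref{T3}), $H_\infty\le n_\infty E_{th}$, and this is (\ref{yield}). $\Box$

\medskip
{\bf Energy and spatial distribution at weak coupling.} We now calculate the leading Coulomb correction, with holes that are either mobile or frozen. For this purpose all pairs, including like ones, are given the smooth energy $q_iq_jV$, and $g\to0$ at fixed $a$. The bound $U\ge-nB/2$ still holds, so the kinetic energies stay bounded.

The clock starts when ionization has ended. The carriers then have separations $d_{ij}$ and independent isotropic directions. The mobile ones have energies $0<K_i(0)<E_{th}$, and below $E_{th}$ they scatter only elastically. The rate $w$ is positive, independent of the positions, and continuously differentiable in the energy. Its transport time $\tau_i(K)$ gives the diffusion coefficient $D_i(K)=\tau_iv_i^2/3$. A frozen hole has $v_i=0$ and $D_i=0$.

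Around each $K_i(0)$ fix a closed window inside $(0,E_{th})$. Let $\sigma$ be the first time at which an energy reaches the edge of its window, and write $t\wedge\sigma=\min(t,\sigma)$. Define
\[
\Delta_i(t)=\int_0^t\av{F_i\cdot v_i}_0\,ds ,
\]
where $\av\cdot_0$ is the average over independent trajectories. Thus $\Delta_i$ is proportional to $g$ and can be obtained from an existing MC code.

\medskip\noindent
{\bf Theorem 4.} {\it The probability that $\sigma<\infty$, and hence that of any further ionization, is $O(g^2)$. For each mobile carrier,}
\begin{gather}
\sup_{t\ge0}\big|\av{K_i(t)}-K_i(0)-\Delta_i(t)\big|=o(g),\label{T4a}\\
\lim_{t\to\infty}\frac1t\av{(x_i\otimes x_i)(t\wedge\sigma)}=2\big[D_i+D_i'\,\Delta_i(\infty)+o(g)\big]\,{\bf 1},\label{T4b}
\end{gather}
{\it where $D_i$ and $D_i'$ are taken at $K_i(0)$.}

\medskip\noindent{\it Proof.}
Let $\cL$ denote the mean rate of change due to motion and collisions before $\sigma$. The constants $c,C$ depend neither on $g$ nor on $t$.

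(i) {\it The carriers separate.} For each pair with a mobile member put
\[
s=(\ell^2+r_{ij}^2)^{1/2},\quad f=s^{-1/2},\quad v=v_i-v_j,\quad u=\tau_iv_i-\tau_jv_j .
\]
Then $\nabla^2f\le-\frac14s^{-5/2}$ and $\cC u=-v$. The tensor $v\otimes u-(D_i+D_j){\bf 1}$ consists of the traceless parts of $v_i\otimes v_i$ and $v_j\otimes v_j$ and of mixed terms. Each of these is an eigenfunction of $\cC$ with a negative eigenvalue. So the tensor equals $-\cC Z$, where $Z$ and its momentum derivatives are bounded in the windows. For
\[
h=f+u\cdot\nabla f+Z:\nabla\nabla f
\]
we obtain
\[
\cL h=(D_i+D_j)\nabla^2f+O(s^{-7/2})+O\big(s^{-3/2}\max_k|F_k|\big),
\]
where $k$ runs over the mobile carriers. Fix $\ell$ so large that $f/2\le h\le2f$ and the second term is at most half the size of the first.

Let $Y=\sum s^{-5/2}$, summed over these pairs. Then $|F_k|\le CgY^{4/5}$, so the third term is at most $CgY^{7/5}\le C'gY$. For small $g$ it follows that $\cL\sum h\le-cY$. Hence $\sum h$ is a positive supermartingale and, given the history up to $t\wedge\sigma$,
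\begin{equation}
\Big\langle\int_{t\wedge\sigma}^\sigma Y\,dt'\Big\rangle\le C\sum f(t\wedge\sigma)\le C .
\label{occ}
\end{equation}
Put $J=\int_0^\sigma Y\,dt$. Then $\av J\le C$ and $\av{J^2}=2\av{\int_0^\sigma Y(t)\int_t^\sigma Y\,dt'\,dt}\le C$. As $Y$ is also Lipschitz in time, $Y\to0$ whenever $\sigma=\infty$. All of this holds for independent trajectories as well.

(ii) {\it The energies change little.} Let $\kappa_i=K_i+\tau_iv_i\cdot F_i$. In $\cL\kappa_i$ the power $F_i\cdot v_i$ cancels against the collision term. What remains is $\tau_iv_i\cdot\dot F_i+O(|F_i|^2)=O(gY)$. The jumps of $\kappa_i$ are $O(|F_i|)$, so its martingale part has variance at most $Cg^2\av J$. By Doob's inequality,
\begin{equation}
\Big\langle\sup_{t\le\sigma}|K_i(t)-K_i(0)|^2\Big\rangle\le Cg^2 ,
\label{doob}
\end{equation}
and $K_i(t\wedge\sigma)$ converges as $t\to\infty$. Chebyshev's inequality gives the probability $O(g^2)$ for $\sigma<\infty$.

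(iii) {\it The first order is uniform in time.} By (ii), (\ref{occ}) and $|F_i|\le Cg\sum h$, for all $t\ge T$
\[
\big|\av{K_i(t\wedge\sigma)-K_i(T\wedge\sigma)}\big|\le Cg\,\Big\langle\sum f(T\wedge\sigma)\Big\rangle .
\]
The same calculation on independent trajectories gives $|\Delta_i(t)-\Delta_i(T)|\le Cg\av{\sum f(T)}_0$. On $[0,T]$ the process converges to the independent one as $g\to0$. There $\av{K_i(t\wedge\sigma)}-K_i(0)=\Delta_i(t)+o(g)$ uniformly. Removing $\sigma$ costs $O(g^2)$. So the upper limit of $1/g$ times the left side of (\ref{T4a}) is at most $C\av{\sum f(T)}_0$. By (i), this vanishes as $T\to\infty$.

(iv) {\it Diffusion.} We have $\cL(x_i+\tau_iv_i)=O(|F_i|)$, and H\"older's inequality gives
\[
\int_0^{t\wedge\sigma}|F_i|\,dt'\le CgJ^{4/5}t^{1/5}.
\]
So $x_i$ differs from a martingale by $o(\sqrt t)$ in root mean square. The covariance of this martingale grows at the rate $2D_i(K_i){\bf 1}$, plus a multiple of the traceless part of $v_i\otimes v_i$. As in (i), the traceless term is $\cL$ of a bounded function, up to $O(|F_i|)$. Its mean integral is therefore $o(t)$. The limit in (\ref{T4b}) is thus the mean of $2D_i(K_i(\infty)){\bf 1}$ restricted to the event $\sigma=\infty$. Taylor expansion, (\ref{doob}) and (\ref{T4a}) complete the proof. $\Box$
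\medskip

The correction can be written explicitly. Let $\chi_i(k,t)=\av{e^{ik\cdot(x_i(t)-x_i(0))}}_0$, which is real, and let $\hat V$ be the Fourier transform of $V$. Since the trajectories are independent,
\[
\Delta_i(t)=-\sum_{j\ne i}q_iq_j\int\frac{d^3k}{(2\pi)^3}\,\hat V(k)\,e^{ik\cdot x_{ij}(0)}\int_0^t\dot\chi_i\,\chi_j\,ds .
\]
Adding the terms $ij$ and $ji$ gives the exact sum rule
\begin{equation}
\sum_i\Delta_i(\infty)=\sum q_iq_jV(d_{ij}),
\label{sum}
\end{equation}
where the right side runs over all pairs with a mobile member.

When $d_{ij}$ is large compared with $a$ and the mean free path, one may use the diffusion approximation $\chi_i\simeq e^{-D_ik^2t}$ and $\hat V\simeq4\pi g/k^2$. In this approximation
\begin{equation}
\Delta_i(t)\simeq\sum_{j\ne i}\frac{D_i}{D_i+D_j}\,\frac{q_iq_jg}{d_{ij}}\,
{\rm erfc}\,\frac{d_{ij}}{\sqrt{4(D_i+D_j)t}} .
\label{erfc}
\end{equation}
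Each pair thus shares its Coulomb energy in the ratio of the diffusion coefficients.

\medskip
{\bf Values for diamond.} We take $E=250$ eV, $n_0=1$, $E_G=5.46$ eV, $E_{loss}=0$ and $\epsilon=5.7$, so that $g=2.53$ eV\,\AA. We choose $a=0.77$ \AA, half a bond length, which gives $B=1.64$ eV.

Condition D is an idealization. Three numbers in Ref.~\cite{zssh} suggest that it is a reasonable one for this cascade. The $7$ \AA\ shift of the cloud, divided by the primary speed of $94$ \AA/fs, gives $\tau\approx0.07$ fs. The $10000$-$35000$ elastic collisions of $6$-$14$ electrons in $100$ fs give a collision time of $0.04$-$0.06$ fs at low energy. Lastly, a constant $\tau$ makes the range scale as the square root of the energy. For the two thresholds used there this gives a ratio $\sqrt{14/9}=1.25$, against the reported $1.24$.

If $\av{N_{ion}}\le13$, then $\av nB/2\av H\le0.124$ at all times, and Theorem 1 gives
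\[
0.70\le\big(\av I/I_0\big)^{1/2}\le1.07 .
\]
Allowing $\av{N_{ion}}\le20$, to include ionization by holes, changes the upper limit to $1.12$. By Theorem 3 the lower limit tends to $1$ at long times. For $E_{th}=9$ and $14$ eV, (\ref{yield}) gives at least $10.2$ and $7.0$ ionizations on average.

For Theorem 2 take $n=27$, $H=179$ eV, free-electron masses, $t=90$ fs and $R\approx S_0$. With $\tau=0.07$ fs we get $S_0\approx54$ \AA\ and $\eta\approx0.8$, so the bound $\frac12$ is still the stronger one. With $\tau=10$ fs, the phonon collision time quoted in Ref.~\cite{zssh}, we get $\eta\approx0.25$.

To illustrate (\ref{sum}), let all kinds of pairs have the same mean inverse separation $1/d$. With frozen holes the mean energy shift per electron is $-N_{ion}g/2d$. With mobile holes the shift per carrier is $-N_{ion}g/[(2N_{ion}+1)d]$. For $N_{ion}=13$ and an assumed $d=25$ \AA, these are $-0.66$ eV and $-0.05$ eV. At $kT=2.5$-$5$ eV \cite{photo}, the first shift is $9$-$18$\% of the mean kinetic energy. These figures are first-order estimates and not bounds, since the constants in Theorem 4 were not evaluated.

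\subsection*{Conclusions}

Earlier cascade calculations left out the Coulomb forces between the carriers, with the Debye length as a plausibility argument. Here these forces were kept and their effect was bounded. The results are as follows:

- Ionization rates

The lower limit (\ref{yield}) on the mean yield holds with Coulomb forces of any allowed strength, and it has the same form as for independent carriers. We have not calculated how these forces change the curve $N_{ion}(t)$ itself.

- Energy distribution

With mobile holes and arbitrary cross sections, the long-time kinetic energy is at least that given by the usual energy balance. It exceeds that value by at most $B/2$ per carrier. The leading shift for each carrier is given by Theorem 4 and (\ref{erfc}).

- Spatial distribution

At a given energy, Coulomb forces can at most halve the mean-square spreading, whatever the density. At long times they cannot reduce it at all. These two statements need a constant relaxation time. For general cross sections, the diffusive and isotropic growth of the cloud is established only at weak coupling.

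- Debye length and Coulomb shielding

Theorem 2 shows that a small $R/\lambda_D$ limits the slowing of the cloud, with an explicit constant and a factor $\sqrt{\ln n}$. Theorem 1 shows that the criterion is not needed for an accuracy of about $30$\% in the spreading of a cascade in diamond. With frozen holes, a large Debye length at late times does not remove the error, because the electrons never regain the energy spent on leaving the holes.

- Implications

Eq.~(\ref{erfc}) needs only the positions and energies at the end of ionization, so it can be applied to the output of existing codes. Theorems 1 and 3 also apply to overlapping cascades, as long as the carriers are classical and the lattice is intact. The potential (\ref{V}) differs from $g/r$ by a relative amount $a/r$, which matters for very large clouds. In Theorems 1-3 its special form is used only for the upper bounds in (\ref{T1}) and (\ref{T2}). The other statements of these theorems hold for any smooth, decreasing, positive definite $V\le g/r$ with $rV$ increasing and $V(0)<E_G$, such as $g\,{\rm erf}(r/a)/r$.

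\end{document}
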